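\documentclass[a4paper,12pt,reqno]{memoir}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\theoremstyle{plain}
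\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\title{Theta periods for Freudenthal triple systems and relative Langlands duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The groups $\SL_6$, $\Spin_{12}$ and $E_7$ have symplectic representations of dimension $20$, $32$ and $56$. Ben-Zvi, Sakellaridis and Venkatesh predict which square-integrable automorphic forms pair non-trivially with the corresponding theta functions, and what the value of the pairing is. Over any number field, we show that the pairing vanishes on cusp forms, and we reduce it on a family of residual representations to a classical period for $\SL_2^3$.

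For everywhere unramified forms over $\QQ$ we obtain the predicted formula exactly. In the case of $E_7$, the normalized square of the period attached to a Maass cusp form is
$$\xi(2)\xi(6)\xi(8)\xi(12)\,\Lambda(5,\Ad)\Lambda(9,\Ad)/\Lambda(1,\Ad).$$
Apart from residues of Borel Eisenstein series, no other such form has a non-zero period.
\end{abstract}

\chapter*{Introduction}

Many special values of automorphic $L$-functions can be written as period integrals, and it is a basic problem to decide which integral computes which value. The relative Langlands duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} proposes an answer. It attaches both a period and an $L$-value to certain Hamiltonian spaces, and it predicts that the period of one space is the $L$-value of a dual space. The simplest Hamiltonian spaces for a group $G$ are its symplectic representations $V$. Their periods are integrals of automorphic forms on $G$ against theta functions of $\Sp(V)$.

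The best understood example is the tensor product of a symplectic and a quadratic space. Here the period defines the classical theta lift, and its size is given by the Rallis inner product formula. That formula rests on the doubling method and the Siegel--Weil formula, see Weil \cite{Wei65}, Kudla--Rallis \cite{KR94} and Gan--Qiu--Takeda \cite{GQT14}.

Knop's classification \cite{Kno06} of multiplicity free symplectic representations also contains exceptional members. Among them are the Freudenthal triple systems
$$ (\SL_6,\textstyle\bigwedge^3), \qquad (\Spin_{12},\text{half-spin}), \qquad (E_7,56). $$
They have no invariant Lagrangian subspace. The duality predicts that the forms with non-zero period are certain non-tempered lifts from $\SL_2$, and that the period is a ratio of adjoint $L$-values. Earlier work on these cases is of two kinds.

The first is local. Hanzer--Savin \cite{HS24} proved over $p$-adic fields that the restricted Weil representation is multiplicity free, and they found its irreducible quotients using a tower of lifts that starts at $\SL_2^3$. The related real dual pairs are studied by Li \cite{Li99} and Savin \cite{Sav26}. Frahm \cite{Fra22} determined the invariant distribution vectors, which are given by a cubic phase function.

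The second is global. Mao--Rallis \cite{MR97} compared a relative trace formula containing the theta period with the Kuznetsov formula for $\SL_2$, and Mao--Wan--Zhang \cite{MWZ} placed such comparisons in the framework of the duality. They concern the product of the period with a Fourier coefficient, and leave the size of the period undetermined. For the Hermitian form of $E_7$, the predicted adjoint values occur in the Petersson norms of Ikeda lifts, see Katsurada--Kim--Yamauchi \cite{KKY22}. To our knowledge, the period formula for the split groups has remained open.

Our approach uses neither a trace formula nor a Siegel--Weil formula. We first show that a one-parameter family of cubic phase functions controls the annihilator of the Weil representation. This annihilator is so large that no cusp form has a non-zero period (see Theorem~\ref{thm:A}). It also forces the cuspidal part of a certain constant term of the theta function to satisfy a system of differential equations of finite rank. Hence this part equals its leading asymptotic term, which is a theta function for $\SL_2^3$. The argument by which Langlands \cite{Lan66} computed volumes of fundamental domains, applied to cuspidal data as in Jacquet \cite{Jac84}, then gives both the period and the norm of the residual forms (see Theorem~\ref{thm:B}). For other periods, identities of this shape have been obtained by truncation, see e.g.\ \cite{GJR01,PWZ21}. Finally, we evaluate both quantities in the unramified case (see Theorem~\ref{thm:C}) and exclude the other cuspidal data (see Theorem~\ref{thm:D}).

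\chapter{Statement of the results}

We now fix notation and state the four main theorems.

\section{Theta functions}

Let $F$ be a number field with adele ring $\A$. Let $G$ be the split simply connected group of type $A_5$, $D_6$ or $E_7$, and put $d=2$, $4$ or $8$ accordingly. Fix a split maximal torus $T$ with Weyl group $W$. We view weights and coweights in one Euclidean space $\ft$, in which roots have squared length $2$. The representation $V$ has dimension $6d+8$. Its highest weight $\varpi$ is minuscule with $|\varpi|^2=\frac32$, and its set of weights is $\Omega=W\varpi$.

Fix a non-trivial character of $F\backslash\A$. The Weil representation of $V$ restricts to a representation $\omega$ of $G(\A)$ on $\mathcal S(X(\A))$, where $X\subseteq V$ is a Lagrangian spanned by weight vectors. Put
$$ \theta_\phi(g)=\sum_{x\in X(F)}\omega(g)\phi(x), \qquad \ip{f}{\theta_\phi}=\int_{[G]}f\,\overline{\theta_\phi}\,dg, $$
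where $[G]=G(F)\backslash G(\A)$. This \emph{theta period} converges for every square-integrable automorphic form $f$ (see Lemma~\ref{lem:growth}).

\begin{thmalph}[see Section~\ref{sec:support}]\label{thm:A}
Let $\Pi$ be an irreducible space of square-integrable automorphic forms whose cuspidal support lies on the Levi subgroup $L'$. If the theta period is non-zero on $\Pi$, then all simple factors of $L'$ have rank one. In particular, the theta period vanishes on cusp forms.
\end{thmalph}

\section{Residual representations}\label{sec:notation}

Let $\K\subseteq G(\A)$ be the standard maximal compact subgroup. For a parabolic subgroup $Q'=L'U'$ with $T\subseteq L'$, let $\fa_{L'}\subseteq\ft$ be the orthogonal complement of the roots of $L'$. We write $H:G(\A)\to\fa_{L'}$ for the Iwasawa projection, $L'(\A)^1$ for its kernel on $L'(\A)$, and $H\mapsto e^H$ for its section, embedded diagonally at infinity. Let $\cA(Q')$ be the space of automorphic forms on $e^{\fa_{L'}}U'(\A)L'(F)\backslash G(\A)$ that are cuspidal on $L'$, and put
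$$ (f,f')=\int_\K\int_{L'(F)\backslash L'(\A)^1}f(lk)\overline{f'(lk)}\,dl\,dk. $$
Measures satisfy $dg=e^{-2\ip{\rho_{Q'}}{H}}du\,dH\,dl\,dk$, where $[U']$ and $\K$ have volume one.

There are orthogonal roots $\gamma_1,\gamma_2,\gamma_3$ with sum $2\varpi$. They define a Levi subgroup $L$ with derived group $\SL_2^3$. Fix a parabolic subgroup $Q=LU$ and put $\fa=\fa_L$. The restricted roots form a root system $\Sigma\subseteq\fa$ of type $A_2$, $C_3$ or $F_4$, with simple roots $\beta_1,\ldots,\beta_r$ and longest element $w_0$. We normalize $dH$ so that $\bigoplus\ZZ\beta_i$ has covolume one. For $\lambda\in\fa_\CC$ put $s_i=\ip{\lambda}{\beta_i}$, and let $\lambda_0$ be the point $s_1=\cdots=s_r=1$.

For $f\in\cA(Q)$, the Eisenstein series $E(f,\lambda)$ and the standard intertwining operator $M(w_0,\lambda)$ have residues
$$ \cR(f)=\lim_{\lambda\to\lambda_0}\prod_i(s_i-1)E(f,\lambda), \qquad M^*=\lim_{\lambda\to\lambda_0}\prod_i(s_i-1)M(w_0,\lambda). $$
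The weights of $V$ orthogonal to $\fa$ span a subspace $V_0\simeq F^2\otimes F^2\otimes F^2$. We denote the associated theta function by $\theta_\phi^L$ (see Section~\ref{sec:constant}).

\begin{thmalph}[see Chapter~\ref{ch:res}]\label{thm:B}
For $f,f'\in\cA(Q)$ and $\phi\in\mathcal S(X(\A))$ we have
$$ \ip{\cR(f)}{\theta_\phi}=(f,\theta_\phi^L), \qquad \ip{\cR(f)}{\cR(f')}=(M^*f,f'). $$
\end{thmalph}

\section{The unramified case}\label{sec:unram}

Now let $F=\QQ$ with its standard character. Let $\theta=\theta_{\phi_0}$, where $\phi_0$ is the product of the Gaussian and the characteristic functions of the lattices $X(\ZZ_p)$. We use the Iwasawa measure on $G(\A)$. It is built from volume one on $\K$ and on the unipotent quotient, and from the measure $dt/t$ on $\QQ^\times\backslash\A^\times/\widehat\ZZ^\times$ along each simple coroot.

Let $\varphi$ be a Hecke--Maass cusp form for $\SL_2(\ZZ)$, even or odd. Pulling back $\varphi\otimes\varphi\otimes\varphi$ along $L\to\PGL_2^3$ gives a $\K$-invariant form $\Phi_\varphi\in\cA(Q)$, and we put $\cR_\varphi=\cR(\Phi_\varphi)$. Write $\xi(s)$ for the completed Riemann zeta function, $\Lambda(s,\Ad)$ for the completed adjoint $L$-function of $\varphi$, and $d_1,\ldots,d_r$ for the degrees of $\Sigma$ (see Table~\ref{tab}).

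\begin{thmalph}[see Section~\ref{sec:formula}]\label{thm:C}
The form $\cR_\varphi$ is non-zero, and
$$ \frac{|\ip{\cR_\varphi}{\theta}|^2}{\ip{\cR_\varphi}{\cR_\varphi}}=\xi(d_1)\cdots\xi(d_r)\,\frac{\Lambda(\frac d2+1,\Ad)\,\Lambda(d+1,\Ad)}{\Lambda(1,\Ad)}. $$
\end{thmalph}

This is the predicted value. Indeed, let $[n]$ denote the $n$-dimensional representation of the Arthur $\SL_2$. Under the Arthur parameter of $\cR_\varphi$, the dual Lie algebra decomposes as
$$ \bigoplus_k\rho_k\boxtimes[k+1]=\Ad\boxtimes\big([1]\oplus[d+1]\oplus[2d+1]\big)\oplus\bigoplus_i\mathbf 1\boxtimes[2d_i-1]. $$
In the form given in \cite{MWZ}, the prediction is $\prod_k\Lambda(\frac k2+1,\rho_k)/\Lambda(1,\Ad)^2$, up to the normalization of measures.

\begin{thmalph}[see Section~\ref{sec:complete}]\label{thm:D}
Let $f$ be a $\K$-invariant square-integrable automorphic form. If $f$ is orthogonal to all $\cR_\varphi$ and to the part of $L^2([G])$ with cuspidal support on $T$, then $\ip{f}{\theta}=0$.
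\end{thmalph}

\section{Outlook}

Two questions are not treated here. For ramified data and general $F$, Theorem~\ref{thm:B} reduces the period to the theta lift for $\GL_2$ \cite{Shi72}, but we do not work out the local factors at the ramified places. We also do not compute the periods of the residues of Borel Eisenstein series, whose parameters do not come from cusp forms on $\SL_2$.

\chapter{Structure theory}

In Section~\ref{sec:roots} we restrict roots and weights to $\fa$. Section~\ref{sec:nilp} contains a fact about rational nilpotent elements.

\section{The restricted root system}\label{sec:roots}

The pair $(G,L)$ corresponds to the Satake diagram of $\mathfrak{su}^*(6)$, $\mathfrak{so}^*(12)$ or $\mathfrak e_{7(-5)}$. The system $\Sigma$ has $3d$ roots of squared length $1$ and multiplicity $4$, which we call \emph{short}. Its other roots are \emph{long}; they have squared length $2$ and multiplicity $1$. The Levi subgroup attached to a short root has type $A_3\times A_1$, and the root space is the tensor product of the standard representations of two factors of $\SL_2^3$. The Levi subgroup attached to a long root has type $4A_1$. The normalizer of $L$ induces the full Weyl group $W_\Sigma$ on $\fa$.

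\begin{lemma}\label{lem:weights}
The weights orthogonal to $\fa$ are $\frac12(\pm\gamma_1\pm\gamma_2\pm\gamma_3)$. The other weights restrict to short roots, and each short root occurs twice. No weight lies in $\fa$. If $\chi$ is half the sum of the positive restricted weights, then $\rho_Q-\chi=\lambda_0$.
\end{lemma}

\begin{proof}
For $\mu\in\Omega$ the numbers $\ip{\mu}{\gamma_i}$ lie in $\{0,\pm1\}$, and their sum $2\ip{\mu}{\varpi}$ is odd. So one or three of them are non-zero, and $\mu\notin\fa$. If all three are non-zero, then $\mu\perp\fa$ because $|\mu|^2=\frac32$.

If only one is non-zero, then $\ip{\mu}{\varpi}=\pm\frac12$. Hence $\mu\mp\varpi$ is a root, and it has the same restriction as $\mu$, of squared length $1$. Two such weights with the same restriction differ by an element of $\bigoplus\ZZ\gamma_i$, so each short root occurs at most twice. There are $6d$ such weights, so each occurs exactly twice. Finally,
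$$ \rho_Q-\chi=\frac12\sum_{\beta>0\text{ long}}\beta+\sum_{\beta>0\text{ short}}\beta $$
is half the sum of the positive coroots of $\Sigma$.
\end{proof}

\section{Nilpotent elements of small height}\label{sec:nilp}

\begin{lemma}\label{lem:nilp}
Let $L'\supseteq T$ be a Levi subgroup and let $e\in\fl'(F)$ be nilpotent with $(\ad e)^3=0$. If $e$ lies in no proper Levi subalgebra of $\fl'$ defined over $F$, then all simple factors of $L'$ have rank one.
\end{lemma}

\begin{proof}
After conjugation, $e$ has a neutral element $h\in\ft$. Then $e$ is a combination of root vectors $e_\alpha$ with $\ip{\alpha}{h}=2$. The sum of two such roots is not a root, so their inner products are non-negative.

Let $\alpha_1$ occur in $e$. Using the root group of $\alpha-\alpha_1$, we can remove the component of a root $\alpha$ with $\ip{\alpha}{\alpha_1}=1$, while changing otherwise only components orthogonal to $\alpha_1$. Removing all these components and repeating the procedure among the roots orthogonal to $\alpha_1$, we arrive at $e=\sum c_ie_{\alpha_i}$ with $c_i\neq0$ and mutually orthogonal $\alpha_i$. By assumption, the $\alpha_i$ span the same space as the roots of $L'$.

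If some factor has rank at least two, then $L'$ has a root $\alpha$ different from all $\pm\alpha_i$. Since $\sum\ip{\alpha}{\alpha_i}^2=4$, exactly four of these inner products are $\pm1$. After reflections in the $\alpha_i$ they are all $+1$. So the neutral element $\sum\alpha_i$ has the eigenvalue $4$, which contradicts $(\ad e)^3=0$.
\end{proof}

\chapter{The Weil representation}

We collect the properties of the Schr\"odinger models in Section~\ref{sec:models} and study the annihilator in Section~\ref{sec:ann}.

\section{Schr\"odinger models}\label{sec:models}

We use a Chevalley basis of weight vectors of $V$, which is a symplectic basis up to signs. Every decomposition $\Omega=\Omega^+\sqcup-\Omega^+$ gives a model in which $X$ is spanned by the weights in $-\Omega^+$, and
\begin{equation}\label{eq:torus}
\omega(e^H)\phi(x)=e^{\frac12\sum_{\mu\in\Omega^+}\ip{\mu}{H}}\phi(e^{-H}x) \qquad (H\in\ft).
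\end{equation}
These models are related by partial Fourier transforms, which do not change $\theta_\phi$.

Let $\alpha$ be a root. Since $2\mu\neq\pm\alpha$ for all $\mu\in\Omega$, no $\alpha$-string in $\Omega$ is its own negative. Hence the corresponding subgroup $\SL_2$ preserves both Lagrangians of a suitable model, and it acts there by linear substitutions. In particular the metaplectic cover splits over this subgroup, and therefore over $G(\A)$ by \cite{Moo68}. The splitting is unique, and $\theta_\phi$ is left invariant under the perfect group $G(F)$.

For $F=\QQ$, the function $\phi_0$ has the same form in all models. It is therefore fixed by the intersections of $\K$ with these subgroups, and so $\theta$ is $\K$-invariant.

\begin{lemma}\label{lem:growth}
We have $\theta_\phi\in L^q([G])$ for $1\leq q<2$, and also for $q=2$ if $d\geq4$. The norms are locally bounded under right translation and differentiation.
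\end{lemma}

\begin{proof}
Write an element of a Siegel set as $e^Hc$, with $H$ dominant and $c$ in a compact set. Choosing $\Omega^+$ non-negative on $H$ in \eqref{eq:torus}, we find
$$ |\theta_\phi(e^Hc)|\ll\exp\Big(\frac14\sum_{\mu\in\Omega}|\ip{\mu}{H}|\Big). $$
The measure is $e^{-2\ip{\rho}{H}}dH$. So it suffices to show $\sum_\mu|\ip{\mu}{H}|\leq4\ip{\rho}{H}$, with strict inequality for $d\geq4$ and $H\neq0$. By convexity we may take $H$ to be a fundamental weight. Since $\sum_\mu\ip{\mu}{H}^2=(d+4)|H|^2$, the Cauchy--Schwarz inequality reduces the claim to
$$ \tfrac14(6d+8)(d+4)\leq\ip{2\rho}{H}^2/|H|^2. $$
The left hand side is $30$, $64$ or $168$. The minimum of the right hand side is $30$, $100$ or $486$.
\end{proof}

A square-integrable automorphic form lies in $L^p$ for some $p>2$, by \cite[I.4.1 and I.4.11]{MW95}. Its theta period therefore converges absolutely.

\section{The annihilator}\label{sec:ann}

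Let $\fg$ be the complex Lie algebra of $G$, and let $I\subseteq U(\fg)$ be the kernel of the homomorphism to the Weyl algebra of $V$. For every embedding $F\to\CC$, the ideal $I$ annihilates $\omega$. Let $\fp=\fm\oplus\fn$ be the maximal parabolic subalgebra attached to $\varpi$. Its nilradical $\fn$ is abelian.

We use the formulas of \cite[Section 5.4]{Fra22}. There is a model on functions of $(a,z)\in\RR\times J$, where $J$ is a Jordan algebra with cubic norm $n$, with the following properties. Put $u_0=e^{-in(z)/a}$.
\begin{enumerate}
\item $\fn$ acts by the operators $a\,u_0\,\partial_w\,u_0^{-1}$, $w\in J$.
\item $\fm$ acts, up to additive constants, by linear vector fields that annihilate $n(z)/a$ and have $a$ as an eigenfunction.
\item The opposite nilradical acts by operators $T_\ell=\ell(z)\partial_a+D_\ell$. Here $\ell$ runs through all of $J^*$, and $D_\ell$ is a constant coefficient operator in $z$.
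\end{enumerate}

\begin{proposition}\label{prop:ann}
The ideal $I$ contains the intersection $I_\fp$ of the annihilators of all generalized Verma modules induced from characters of $\fp$.
\end{proposition}

\begin{proof}
By the first two properties, the function $u_s=a^su_0$ on $\{a>0\}$ is an eigenvector of $\fp$ for every $s\in\CC$. So $U(\fg)u_s$ is a quotient of one of these modules.

Let an element of $I_\fp$ act by $D=\sum_{j=0}^kD_j(a,z,\partial_z)\partial_a^j$. For $\ell_1,\ldots,\ell_m\in J^*$, the expression
$$ a^{-s}\,D\,T_{\ell_1}\cdots T_{\ell_m}u_s $$
is a polynomial in $s$ that vanishes identically. Its coefficient of $s^{k+m}$ is $a^{-k-m}D_k(\ell_1\cdots\ell_mu_0)$. Thus, for fixed $a$, the operator $D_k$ annihilates $p(z)u_0$ for every polynomial $p$. This implies $D_k=0$, and hence $D=0$.
\end{proof}

We write $\cV(\cdot)\subseteq\fg^*\simeq\fg$ for the associated variety of an ideal. The first part of the next statement can also be deduced from \cite{Li99}.

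\begin{corollary}\label{cor:ann}
\begin{enumerate}
\item If $p\in\CC[\ft_\CC]^W$ vanishes on $\rho+\CC\varpi$, then the corresponding central element of $U(\fg)$ lies in $I$.
\item Every nilpotent $e\in\cV(I)$ satisfies $(\ad e)^3=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The modules in Proposition~\ref{prop:ann} have infinitesimal characters in $\rho+\CC\varpi$, which gives the first claim.

For the second we recall an argument of Borho--Brylinski \cite{BB82}. The algebra $U(\fg)/I_\fp$ embeds into the $P/[P,P]$-invariant differential operators on $G/[P,P]$. Their symbols are functions on $G\times_P[\fp,\fp]^\perp$, and the moment map of this space is proper. So these operators form a finitely generated $U(\fg)$-module whose variety lies in the image of the moment map. Hence $\cV(I)\subseteq\Ad(G)(\CC\varpi+\fn)$. The nilpotent elements of this set are conjugate into $\fn$, and $(\ad\fn)^3=0$.
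\end{proof}

\chapter{Constant terms}

The second part of Corollary~\ref{cor:ann} restricts the cuspidal support of a form with non-zero period (see Section~\ref{sec:support}). The first part determines the cuspidal components of $\theta_\phi$ (see Section~\ref{sec:constant}).

\section{The cuspidal support}\label{sec:support}

We need two results on an irreducible cuspidal representation $\tau$ of a reductive group over $F$.
\begin{itemize}
\item A nilpotent orbit that is maximal among those supporting a non-zero Fourier coefficient of $\tau$ meets no proper Levi subalgebra defined over $F$ (Gomez--Gourevitch--Sahi \cite[Section 8]{GGS21}).
\item Every orbit supporting a non-zero Fourier coefficient lies in the associated variety of the annihilator of $\tau$, at each archimedean embedding (Matumoto \cite[Corollary 4]{Mat87}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix an archimedean embedding. The period is an invariant pairing between $\Pi$ and $\omega$. The image of $I$ under the adjoint involution therefore maps $\Pi$ into the kernel of the pairing, which is zero by irreducibility. The variety $\cV(\Ann\Pi)$ consists of nilpotent elements. By Corollary~\ref{cor:ann}, all of them satisfy $(\ad e)^3=0$.

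Choose $Q'=L'U'$ along which $\Pi$ has non-zero cuspidal constant terms. These generate a space of cusp forms on $L'$, which contains an irreducible representation $\tau$. Let $u\in\Ann\Pi$ commute with $\fa_{L'}$ and write $u\in u'+\mathfrak u'U(\fg)$ with $u'\in U(\fl')$. Then $u'$ annihilates $\tau$, and its symbol in degree $\deg u$ is the restriction to $\fl'$ of the symbol of $u$. Symbols of non-zero $\fa_{L'}$-weight vanish on $\fl'$. It follows that $\cV(\Ann\tau)\subseteq\cV(\Ann\Pi)$.

The two results above now give a nilpotent element of $\fl'(F)$ as in Lemma~\ref{lem:nilp}, and the claim follows.
\end{proof}

\section{The cuspidal components of a theta function}\label{sec:constant}

Let $Q'=L'U'$ be a proper parabolic subgroup. Let $V_0$ be the span of the weight vectors whose weights are orthogonal to $\fa_{L'}$. Choose an open cone $\mathcal C$ in the positive chamber of $\fa_{L'}$ on which none of the other weights vanishes. Let $V_+$ be the span of the weight vectors that are positive on $\mathcal C$, and let $\chi\in\fa_{L'}$ be half the sum of their restricted weights. In a model with these weights in $\Omega^+$, put $X_0=X\cap V_0$ and
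$$ \theta_\phi^{L'}(g)=\sum_{x\in X_0(F)}\omega(g)\phi(x). $$
The group $Q'$ stabilizes $V_+$, and $U'$ acts trivially on $V_+^\perp/V_+\simeq V_0$. By the mixed model of the Weil representation, $\theta^{L'}_\phi$ is left invariant under $U'(\A)L'(F)$, and $\theta_\phi^{L'}(e^Hg)=e^{\ip{\chi}{H}}\theta_\phi^{L'}(g)$. The derived group of $L'$ acts on the restricted functions through the Weil representation of $V_0$. For $Q'=Q$ we take $\mathcal C$ to be the positive chamber, as Lemma~\ref{lem:weights} allows.

Let $b$ be a smooth function on $\fa_{L'}$ all of whose derivatives decay faster than every exponential. For $f\in\cA(Q')$ define
$$ \Psi_{b,f}(g)=\sum_{\gamma\in Q'(F)\backslash G(F)}f(\gamma g)\,e^{\ip{\rho_{Q'}}{H(\gamma g)}}\,b(H(\gamma g)), \qquad \widehat b(\lambda)=\int b(H)e^{-\ip{\lambda}{H}}\,dH. $$

\begin{proposition}\label{prop:constant}
Let $f\in\cA(Q')$ have infinitesimal character $\nu$ on $L'$ at some archimedean embedding. Assume that no weight of $V$ lies in $\fa_{L'}$, or that $\ip{\nu}{\alpha}\notin\RR$ for some root $\alpha$ of $L'$. Then
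$$ \ip{\Psi_{b,f}}{\theta_\phi}=\widehat b(\rho_{Q'}-\chi)\,(f,\theta_\phi^{L'}). $$
\end{proposition}

\begin{proof}
Let $\theta_{U'}$ be the constant term of $\theta_\phi$, and put
$$ \eta(H)=\int_\K\int_{L'(F)\backslash L'(\A)^1}\theta_{U'}(e^Hlk)\overline{f(lk)}\,dl\,dk. $$
By unfolding, it suffices to show that $\eta(H)=e^{\ip{\chi}{H}}(\theta_\phi^{L'},f)$.

Let $p\in\CC[\ft_\CC]^W$ vanish on $\rho+\CC\varpi$. By Corollary~\ref{cor:ann}, the corresponding central element annihilates $\theta_\phi$. On constant terms it acts through the Harish-Chandra homomorphism to the center of $U(\fl')$. Integration by parts against the cusp form $f$ gives
$$ p(\nu+c\,\partial_H)\big(e^{-\ip{\rho_{Q'}}{H}}\eta\big)=0, $$
where $c>0$ depends only on the embedding. The common zeros of the polynomials $\lambda\mapsto p(\nu+\lambda)$ correspond to the points of
$$ (\nu+\fa_{L',\CC})\cap\bigcup_{w\in W}(w\rho+\CC w\varpi). $$
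If this set were infinite, one of the lines would be contained in $\nu+\fa_{L',\CC}$. Then $w\varpi\in\fa_{L'}$, and $\ip{\nu}{\alpha}=\ip{w\rho}{\alpha}\in\RR$ for all roots $\alpha$ of $L'$. This is excluded. So the polynomials generate an ideal of finite codimension, and $\eta$ is an exponential polynomial.

Now let $H\to\infty$ along a ray in $\mathcal C$, and let $u$ run through a compact set of representatives of $[U']$. The elements $u'=e^{-H}ue^H$ stay in a compact set, and \eqref{eq:torus} gives
$$ \theta_\phi(ue^Hlk)-\theta_\phi^{L'}(e^Hlk)=e^{\ip{\chi}{H}}\sum_{x\in X(F)\setminus X_0(F)}\omega(u'lk)\phi(e^{-H}x). $$
Each $x$ in this sum has a non-zero coordinate that $e^{-H}$ expands exponentially. On a Siegel set of $L'(\A)^1$, the Schwartz seminorms of $\omega(u'lk)\phi$ grow polynomially in $\|l\|$. Hence for every $N$ the right hand side is $O(e^{-N|H|}\|l\|^{N'})$ for some $N'$.

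Since $f$ is rapidly decreasing, the exponential polynomial $\eta(H)-e^{\ip{\chi}{H}}(\theta_\phi^{L'},f)$ decays faster than every exponential along each ray in $\mathcal C$. It is therefore zero.
\end{proof}

Every element of $\cA(Q)$ is a finite sum of forms with an infinitesimal character. By Lemma~\ref{lem:weights} we obtain, for all $f\in\cA(Q)$,
\begin{equation}\label{eq:key}
\ip{\Psi_{b,f}}{\theta_\phi}=\widehat b(\lambda_0)\,(f,\theta_\phi^L).
\end{equation}

\chapter{Residues of Eisenstein series}\label{ch:res}

We recall the analytic properties of the residues in Section~\ref{sec:inter}. In Section~\ref{sec:heat} we approximate them by the series $\Psi_{b,f}$ and pass to the limit in \eqref{eq:key}.

\section{Intertwining operators}\label{sec:inter}

For $w\in W_\Sigma$, the operator $M(w,\lambda)$ is a product of rank one operators in the variables $\ip{\lambda}{\beta}$, where $\beta>0$ and $w\beta<0$. By Section~\ref{sec:roots}, they come from the Borel subgroup of $\SL_2$ or from the parabolic subgroup of type $(2,2)$ in $\SL_4$. In the half plane $\Re s>0$, such an operator has at most a simple pole at $s=1$ and no other pole \cite{MW89}. On a fixed finite-dimensional space of cusp forms, it is bounded in vertical strips away from this pole \cite[IV.3]{MW95}.

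Consequently, in the region $\Re s_i\geq\frac34$ $(1\leq i\leq r)$, the only singularities of $M(w,\lambda)$ are simple poles along the hyperplanes $s_i=1$ with $w\beta_i<0$. All $r$ of them can occur only for $w=w_0$.

The singularities of $E(f,\lambda)$ are those of its constant term. So $\cR(f)$ exists, and its constant term along $Q$ is $e^{\ip{\rho_Q-\lambda_0}{H}}M^*f$. It is square-integrable by Langlands' criterion \cite[I.4.11]{MW95}, and unfolding gives
\begin{equation}\label{eq:R}
\ip{\cR(f)}{\Psi_{b',f'}}=\overline{\widehat{b'}(\lambda_0)}\,(M^*f,f').
\end{equation}
We also need Langlands' inner product formula \cite[II.2.1]{MW95}. With all $\Re s_i$ large, it reads
\begin{equation}\label{eq:inner}
\ip{\Psi_{b,f}}{\Psi_{b',f'}}=\int\sum_{w\in W_\Sigma}\widehat b(\lambda)\,\overline{\widehat{b'}(-w\overline\lambda)}\,(M(w,\lambda)f,f')\prod_i\frac{ds_i}{2\pi i}.
\end{equation}

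\section{Approximation by the heat semigroup}\label{sec:heat}

Assume that $f\in\cA(Q)$ has an infinitesimal character and is isotypic under $\K_\infty$. Let $\Delta$ be the left-invariant Laplacian of $G(F\otimes\RR)$, a combination of the Casimir elements of this group and of $\K_\infty$. We scale it so that $\Delta E(f,\lambda)=(\ip{\lambda}{\lambda}+c_f)E(f,\lambda)$ for a real constant $c_f$. The operator $e^{t\Delta}$ is convolution with a symmetric probability density. It is self-adjoint on $L^2([G])$ and a contraction on $L^\infty([G])$.

Choose $b\in C_c^\infty(\fa)$ with $\widehat b(\lambda_0)=1$, and put
$$ \Psi_t=e^{t(\Delta-c_f-|\lambda_0|^2)}\Psi_{b,f}. $$
Then $\Psi_t=\Psi_{b_t,f}$, where $\widehat{b_t}(\lambda)=e^{t(\ip{\lambda}{\lambda}-|\lambda_0|^2)}\widehat b(\lambda)$. In particular, $\widehat{b_t}(\lambda_0)=1$.

\begin{proposition}\label{prop:limit}
There is $p>2$ such that $\Psi_n\to\cR(f)$ in $L^p([G])$ as $n\to\infty$ through the integers.
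\end{proposition}

\begin{proof}
Apply \eqref{eq:inner} to $b_t$ and move the contours, one variable at a time, to $\Re s_i=\frac34$. The total residue at $\lambda_0$ comes from $w_0$ alone, and $-w_0\lambda_0=\lambda_0$. In every other term, each $\Re s_i$ equals $1$ or $\frac34$, and at least one equals $\frac34$. The basis dual to the $\beta_i$ has non-negative inner products, so $|\Re\lambda|^2\leq|\lambda_0|^2-\delta$ on these contours, for some $\delta>0$. Therefore
\begin{equation}\label{eq:shift}
\ip{\Psi_t}{\Psi_{b',f'}}=\overline{\widehat{b'}(\lambda_0)}\,(M^*f,f')+O(e^{-\delta t}).
\end{equation}

By self-adjointness, $\ip{\Psi_t}{\Psi_{t'}}=\ip{\Psi_{t+t'}}{\Psi_0}$. Hence \eqref{eq:shift} implies $\|\Psi_{n+1}-\Psi_n\|_2\ll e^{-\delta n}$, and $\Psi_n$ converges in $L^2$. By \eqref{eq:R} and \eqref{eq:shift}, the limit has the same inner products as $\cR(f)$ with all $\Psi_{b',f'}$. Both functions are orthogonal to the cuspidal data on the other classes of Levi subgroups. So the limit is $\cR(f)$.

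The function $\Psi_0$ is bounded \cite[II.1.10]{MW95}, and thus $\|\Psi_n\|_\infty\ll e^{Cn}$ for some $C$. By H\"older's inequality, $\|\Psi_{n+1}-\Psi_n\|_p$ still decays exponentially if $p>2$ is close enough to $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By linearity we may assume that $f$ and $f'$ are as above. Equation \eqref{eq:key} gives $\ip{\Psi_n}{\theta_\phi}=(f,\theta_\phi^L)$ for every $n$. Lemma~\ref{lem:growth} and Proposition~\ref{prop:limit} allow us to pass to the limit, which proves the first formula. The second follows in the same way from \eqref{eq:R}, applied to the sequence approximating $\cR(f')$.
\end{proof}

\chapter{The unramified case}

In this chapter $F=\QQ$ and all forms are $\K$-invariant. We compute the period for $\SL_2^3$ in Section~\ref{sec:triple}, and then prove Theorems~\ref{thm:C} and \ref{thm:D}.

\section{The period for $\SL_2^3$}\label{sec:triple}

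The projection of the coroot lattice to $\fa$ is $\bigoplus\ZZ\beta_i$. The Iwasawa measure is therefore compatible with the normalization of $dH$ in Section~\ref{sec:notation}. On $\K$-invariant functions, the pairing $(\cdot,\cdot)$ becomes the integral over $Y^3$, where $Y=\SL_2(\ZZ)\backslash\mathbb H$ carries the measure $dm=dx\,dy/(2y^2)$.

An element $t\in T(\ZZ)$ acts on $Y^3$ by reflecting the factors with $\gamma_i(t)=-1$. Their number is even because $\gamma_1+\gamma_2+\gamma_3=2\varpi$. This is why $\Phi_\varphi$ is $\K$-invariant for odd $\varphi$ as well.

We normalize
$$ \varphi(z)=2\sqrt y\sum_{n\neq0}a_nK_{i\kappa}(2\pi|n|y)e^{2\pi inx}, \qquad a_1=1,\quad a_{-n}=\varepsilon a_n, $$
where $\varepsilon=\pm1$ is the parity. The parameter $\kappa$ is real and non-zero, since all cuspidal eigenvalues of $Y$ exceed $\frac14$. The Rankin--Selberg integral of $|\varphi|^2$ with respect to $2\,dm$ equals $\xi(s)\Lambda(s,\Ad)/\xi(2s)$. Taking its residue at $s=1$ gives
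\begin{equation}\label{eq:norm}
\int_Y|\varphi|^2\,dm=\Lambda(1,\Ad).
\end{equation}

Polarize $V_0$ along its first tensor factor. Up to reflections of the variables, the restriction of $\theta^L$ to $Y^3$ is
$$ \vartheta(z_1,z_2,z_3)=y_1\sum_{A\in M_2(\ZZ)}e^{2\pi ix_1\det A}\,e^{-\pi y_1\|g_2^{-1}Ag_3\|^2}, \qquad z_j=g_j\cdot i, $$
with the Hilbert--Schmidt norm. The following identity is a special case of Shimizu's lift \cite{Shi72}. We include the computation because we need the constant.

\begin{lemma}\label{lem:triple}
We have $\int_Y\vartheta(z_1,z_2,z_3)\varphi(z_3)\,dm(z_3)=\varphi(z_1)\varphi(z_2)$.
\end{lemma}

\begin{proof}
The terms with $\det A=0$ unfold to the mean value and the constant term of $\varphi$, so they vanish. For $\det A=n>0$ we have $\|g_2^{-1}Ag_3\|^2=2n\cosh\operatorname{dist}(z_2,Az_3)$. The kernel $e^{-2\pi y\cosh\operatorname{dist}}$ acts on $\varphi$ by the scalar
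$$ \int_{\mathbb H}e^{-\pi y(u^2+v^2+1)/v}\,v^{\frac12+i\kappa}\,\frac{du\,dv}{v^2}=2y^{-\frac12}K_{i\kappa}(2\pi y). $$
The sum over $\{\det A=n\}/\SL_2(\ZZ)$ acts by $\sqrt n\,a_n$. The factor $2$ from $\pm A$ cancels against the normalization of $dm$. These terms thus contribute
$$ 2\sqrt{y_1}\,a_nK_{i\kappa}(2\pi ny_1)e^{2\pi inx_1}\varphi(z_2). $$
For negative determinant, multiplying $A$ by $\operatorname{diag}(-1,1)$ gives the extra factor $\varepsilon$. Summing over $n$ proves the claim.
\end{proof}

\section{The period formula}\label{sec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, Lemma~\ref{lem:triple} and \eqref{eq:norm},
\begin{equation}\label{eq:period}
|\ip{\cR_\varphi}{\theta}|=\Lambda(1,\Ad)^2, \qquad (\Phi_\varphi,\Phi_\varphi)=\Lambda(1,\Ad)^3.
\end{equation}
An integral representative of $w_0$ permutes and reflects the factors of $Y^3$, so it preserves $\Phi_\varphi$ up to sign. The Gindikin--Karpelevich formula \cite{Lan71} and Section~\ref{sec:roots} give
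$$ M(w_0,\lambda)\Phi_\varphi=\pm\prod_{\beta>0}\frac{\xi(\ip{\lambda}{\beta})}{\xi(\ip{\lambda}{\beta}+1)}\prod_{\beta>0\text{ short}}\frac{\Lambda(\ip{\lambda}{\beta},\Ad)}{\Lambda(\ip{\lambda}{\beta}+1,\Ad)}\,\Phi_\varphi. $$
At $\lambda=\lambda_0$, the number $\ip{\lambda}{\beta}$ is the height of $\beta$. The heights of all positive roots form the strings $1,\ldots,d_i-1$ for $1\leq i\leq r$. Those of the short positive roots form the two strings $1,\ldots,\frac d2$ and $1,\ldots,d$ (see Table~\ref{tab}). Both products telescope, and $\xi$ has residue $1$ at $s=1$. Hence
\begin{equation}\label{eq:M}
M^*\Phi_\varphi=\frac{\Lambda(1,\Ad)^2}{\xi(d_1)\cdots\xi(d_r)\,\Lambda(\frac d2+1,\Ad)\,\Lambda(d+1,\Ad)}\,\Phi_\varphi.
\end{equation}
The sign is positive because $(M^*\Phi_\varphi,\Phi_\varphi)=\ip{\cR_\varphi}{\cR_\varphi}\geq0$. The theorem follows from \eqref{eq:period} and \eqref{eq:M}.
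\end{proof}

\section{The other cuspidal data}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The form $f$ is a finite sum of components belonging to different cuspidal data, and each of them satisfies the hypotheses. So assume that $f$ belongs to a single cuspidal datum, on a Levi subgroup $L'\neq T$. By Theorem~\ref{thm:A}, we may assume that the roots of $L'$ are $\pm\alpha_1,\ldots,\pm\alpha_k$, with the $\alpha_j$ mutually orthogonal.

For $G=\SL_6$, the classification of the residual spectrum \cite{MW89} shows that $k=3$ and that $f$ is a multiple of some $\cR_\varphi$. Thus $f=0$.

In the other two cases $\theta\in L^2([G])$. It suffices to show that the projection of $\theta$ to the cuspidal datum of $f$ is zero or a multiple of some $\cR_\varphi$. The $\K$-invariant part of this subspace is topologically spanned by the series $\Psi_{b,\Phi}$, where $Q'$ has Levi factor $L'$ and $\Phi\in\cA(Q')$ is a product of $k$ Hecke--Maass cusp forms. Since $\kappa\neq0$ for each of them, Proposition~\ref{prop:constant} applies. So only those $\Phi$ with $(\Phi,\theta^{L'})\neq0$ contribute.

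For such $\Phi$, each of the $k$ factors $\SL_2$ must act non-trivially on $V_0$. A weight $\mu$ of $V_0$ equals $\frac12\sum_j\ip{\mu}{\alpha_j}\alpha_j$, and so it involves exactly three of the $\alpha_j$. Two such weights differ by an element of $\bigoplus\ZZ\alpha_j$, so they involve the same three. It follows that $k=3$ and $2\mu=\pm\alpha_1\pm\alpha_2\pm\alpha_3$. The stabilizer of $\varpi$ in $W$ is transitive on orthogonal triples of roots in $\fn$ \cite{RRS92}. Hence $L'$ is conjugate to $L$, and using $W_\Sigma$ we may assume that $Q'=Q$.

By Lemma~\ref{lem:triple}, $(\Phi,\theta^L)$ vanishes unless the three factors of $\Phi$ are the same form $\varphi$. Comparing \eqref{eq:key} with \eqref{eq:R} and \eqref{eq:M}, we see that on the cuspidal datum of $\Phi_\varphi$ the pairing with $\theta$ is a multiple of the pairing with $\cR_\varphi$. This proves the theorem.
\end{proof}

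\appendix
\chapter{Tables}

We list the restricted root systems together with the numbers used in Section~\ref{sec:formula}.

\begin{table}[ht]
\centering
\begin{tabular}{llllll}
\hline
$G$ & $d$ & $\dim V$ & $\Sigma$ & $d_1,\ldots,d_r$ & heights of short positive roots\\
\hline
$\SL_6$ & $2$ & $20$ & $A_2$ & $2,3$ & $1,1,2$\\
$\Spin_{12}$ & $4$ & $32$ & $C_3$ & $2,4,6$ & $1,1,2,2,3,4$\\
$E_7$ & $8$ & $56$ & $F_4$ & $2,6,8,12$ & $1,1,2,2,3,3,4,4,5,6,7,8$\\
\hline
\end{tabular}
\caption{Restricted root systems}
\label{tab}
\end{table}

\begin{thebibliography}{GQT14}
\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.
\bibitem[BB82]{BB82} W. Borho and J.-L. Brylinski, \emph{Differential operators on homogeneous spaces I}, Invent. Math. \textbf{69} (1982).
\bibitem[Fra22]{Fra22} J. Frahm, \emph{Conformally invariant differential operators on Heisenberg groups and minimal representations}, arXiv preprint (2020), version of April 27, 2022.
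\bibitem[GQT14]{GQT14} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. \textbf{198} (2014).
\bibitem[GJR01]{GJR01} D. Ginzburg, D. Jiang and S. Rallis, \emph{Nonvanishing of the central critical value of the third symmetric power $L$-functions}, Forum Math. \textbf{13} (2001).
\bibitem[GGS21]{GGS21} R. Gomez, D. Gourevitch and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier \textbf{71} (2021).
\bibitem[HS24]{HS24} M. Hanzer and G. Savin, \emph{Multiplicity free Weil representations arising from exceptional groups}, arXiv:2411.01243.
\bibitem[Jac84]{Jac84} H. Jacquet, \emph{On the residual spectrum of $\GL(n)$}, Lecture Notes in Math. \textbf{1041} (1984).
\bibitem[KKY22]{KKY22} H. Katsurada, H. H. Kim and T. Yamauchi, \emph{Period of the Ikeda type lift for $E_{7,3}$}, Math. Z. \textbf{302} (2022).
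\bibitem[Kno06]{Kno06} F. Knop, \emph{Classification of multiplicity free symplectic representations}, J. Algebra \textbf{301} (2006).
\bibitem[KR94]{KR94} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. \textbf{140} (1994).
\bibitem[Lan66]{Lan66} R. P. Langlands, \emph{The volume of the fundamental domain for some arithmetical subgroups of Chevalley groups}, Proc. Sympos. Pure Math. \textbf{9} (1966).
\bibitem[Lan71]{Lan71} R. P. Langlands, \emph{Euler products}, Yale University Press, 1971.
\bibitem[Li99]{Li99} J.-S. Li, \emph{The correspondences of infinitesimal characters for reductive dual pairs in simple Lie groups}, Duke Math. J. \textbf{97} (1999).
\bibitem[MR97]{MR97} Z. Mao and S. Rallis, \emph{A trace formula for dual pairs}, Duke Math. J. \textbf{87} (1997).
\bibitem[MWZ]{MWZ} Z. Mao, C. Wan and L. Zhang, \emph{BZSV duality for some strongly tempered spherical varieties}, arXiv:2310.17837.
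\bibitem[Mat87]{Mat87} H. Matumoto, \emph{Whittaker vectors and associated varieties}, Invent. Math. \textbf{89} (1987).
\bibitem[MW89]{MW89} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).
\bibitem[MW95]{MW95} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem[Moo68]{Moo68} C. C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES \textbf{35} (1968).
\bibitem[PWZ21]{PWZ21} A. Pollack, C. Wan and M. Zydor, \emph{On the residue method for period integrals}, Duke Math. J. \textbf{170} (2021).
\bibitem[RRS92]{RRS92} R. Richardson, G. R\"ohrle and R. Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. \textbf{110} (1992).
\bibitem[Sav26]{Sav26} G. Savin, \emph{Long-root $\SL_2$ dual pairs in split exceptional groups: joint compact types and theta correspondence}, arXiv:2611.08716.
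\bibitem[Shi72]{Shi72} H. Shimizu, \emph{Theta series and automorphic forms on $\GL_2$}, J. Math. Soc. Japan \textbf{24} (1972).
\bibitem[Wei65]{Wei65} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. \textbf{113} (1965).
\end{thebibliography}

\end{document}
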